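\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{df}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\im}{Im}

\title{Faber domains and Ahlfors-regular curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Each side of a Jordan curve $\Gamma$ determines, through its Riemann map, a Faber operator. In 1978 Tumarkin asked whether the boundedness of one of these two operators in the uniform norm implies that of the other, and how this property is related to quasicircles and to the Cauchy singular integral. We answer the first question in the negative, by means of an Ahlfors-regular curve. For the second, we prove that a rectifiable curve for which both operators are bounded is Ahlfors-regular, and that a quasicircle for which one of them is bounded is chord-arc. For a general Jordan curve, one bounded operator does not even imply rectifiability.
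\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a Jordan curve in the plane, with interior $\Omega_i$ and exterior $\Omega_e$. The classical Faber operator sends $w^n$ to the $n$-th Faber polynomial of $\overline{\Omega}_i$. When it is bounded in the uniform norm, it transfers results on polynomial and rational approximation from the disk to $\overline{\Omega}_i$; see \cite{And,Gai}. This operator is built from the Riemann map of $\Omega_e$, and the Riemann map of $\Omega_i$ produces a second one in the same way. We call a side of $\Gamma$ a \emph{Faber domain} if the operator built from its Riemann map is bounded. (Some authors attach the name to the opposite side.) These domains form the class $K$ that Tumarkin met in his study of Cauchy type integrals \cite{Tum71,Tum78}.

Both sides of $\Gamma$ are Faber domains if $\Gamma$ has bounded rotation, by the work of K\"ovari and Pommerenke \cite{KP}, or if it is piecewise Dini-smooth, by a theorem of Gaier \cite{Gai}. Gaier also found a quasicircle with an unbounded Faber operator. These sufficient conditions make no distinction between the two sides, and much less is known about necessary conditions.

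In \cite{Tum78} Tumarkin raised two questions on rectifiable curves, which we paraphrase from memory. If one side of $\Gamma$ is a Faber domain, must the other side be one too? How are Faber domains related to quasidisks, and to the curves on which the Cauchy singular integral is bounded in $L^p$? David \cite{Dav} later identified the latter curves, for $1<p<\infty$, as the \emph{Ahlfors-regular} ones, that is, those for which
$$
\length(\Gamma\cap D(x,r))\le Cr,\qquad x\in\mathbb C,\ r>0.
$$
The analogue of the first question for Smirnov domains was answered negatively by Jones and Smirnov \cite{JS}. We know of no earlier answer for Faber domains.

Our aim is to answer both questions. We will prove the following.
\begin{itemize}
\item A rectifiable curve with two Faber sides is Ahlfors-regular.
\item A quasicircle with one Faber side is chord-arc.
\item There is an Ahlfors-regular curve with exactly one Faber side. The boundary of a Faber domain may also be rectifiable without being regular, or have infinite length.
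\end{itemize}
The first two statements are necessary conditions only; we do not claim a geometric characterization of Faber domains.

In Sect.~2 we define the two operators and relate them to Cauchy integrals. Sect.~3 treats curves with two Faber sides. We show there that, seen from any point $a$, such a curve consists of approximate logarithmic spirals about $a$, with errors that are summable over the scales. An arc that is a spiral about two different points is straight, and this leads to a bound on the length. Sect.~4 deals with John domains and quasidisks, and Sect.~5 contains the examples.

\section{The Faber operators of a Jordan curve}

We write $\mathbb D$ for the unit disk, $\mathbb T$ for its boundary, and $\|\cdot\|$ for the uniform norm or the total variation of a measure. The norm of a polynomial is taken on $\mathbb T$. Let $G$ be $\Omega_i$ or $\Omega_e$, and let $A(G)$ be the space of functions that are holomorphic in $G$ and continuous on its closure in the Riemann sphere. Let $\varphi$ map $\mathbb D$ conformally onto $G$, with $\varphi(0)=\infty$ if $G=\Omega_e$. For a polynomial $p$ put
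$$
T_Gp(a)=\operatorname*{Res}_{w=0}\ p(1/w)\frac{\varphi'(w)}{\varphi(w)-a}.
$$
This is a rational function of $a$ whose only possible pole is $\varphi(0)$. If $G=\Omega_e$, then $-T_Gw^n$ is the $n$-th Faber polynomial.

\begin{df}
We say that $G$ is a Faber domain if
$$
\kappa(G):=\sup\{|T_Gp(a)|:\ a\in\Gamma,\ \|p\|\le1\}<\infty .
$$
\end{df}

Suppose that $G=\Omega_i$ is a Faber domain. By the Hahn--Banach theorem, for each $a\in\Gamma$ there is a measure $\mu_a$ on $\mathbb T$ with $\|\mu_a\|\le\kappa(G)$ and $T_Gp(a)=\int p(\bar\zeta)\,d\mu_a(\zeta)$. Comparing Taylor coefficients, we get
\begin{equation}\label{cauchy}
\frac{\varphi'(w)}{\varphi(w)-a}=\int_{\mathbb T}\frac{d\mu_a(\zeta)}{\zeta-w},\qquad w\in\mathbb D .
\end{equation}
Conversely, \eqref{cauchy} with $\sup_a\|\mu_a\|<\infty$ implies $\kappa(G)<\infty$. By the closed graph theorem, this condition says that $F\mapsto(F\circ\varphi)\varphi'$ takes Cauchy integrals of measures on $\Gamma$ to Cauchy integrals of measures on $\mathbb T$, which is Tumarkin's point of view. Automorphisms of $\mathbb D$ have this property, so the choice of $\varphi$ does not matter.

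The notion is also invariant under M\"obius transformations with pole off $\Gamma$. Indeed, replacing $\varphi$ and $a$ by their images under such a transformation changes $T_Gp(a)$ by a constant independent of $a$. Moreover $\kappa(G)$ is controlled by the oscillation of $T_Gp$ on $\Gamma$, since the mean of $T_Gp$ for the equilibrium measure of $\Gamma$ is $0$ if $G=\Omega_i$ and $-p(0)$ if $G=\Omega_e$.

For rectifiable curves we will use the following standard reformulation.

\begin{lem}\label{conj}
If $\Gamma$ is rectifiable, then for all $f\in A(G)$ and $a\in\mathbb C\setminus\Gamma$,
$$
\Big|\int_\Gamma f(z)\frac{d\bar z}{\bar z-\bar a}\Big|\le2\pi(\kappa(G)+1)\|f\|.
$$
\end{lem}

\begin{proof}
By uniform approximation we may assume that $f\circ\varphi$ is a polynomial. Then $\overline{f(\varphi(w))}=p(1/w)$ on $\mathbb T$ for a polynomial $p$ with $\|p\|=\|f\|$. The function
\begin{equation}\label{F}
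F(a)=\frac1{2\pi i}\int_{\mathbb T}p(1/w)\frac{d\varphi(w)}{\varphi(w)-a}
=\pm\frac1{2\pi i}\int_\Gamma\overline{f(z)}\frac{dz}{z-a}
\end{equation}
is holomorphic off $\Gamma$ and vanishes at $\infty$. An integration by parts allows us to replace $\mathbb T$ by a slightly smaller circle. The residue theorem then gives $F=T_Gp$ outside $\overline G$, and $F=T_Gp+p(1/\varphi^{-1})$ in $G\setminus\{\varphi(0)\}$. Hence the boundary values of $|F|$ from either side are at most $(\kappa(G)+1)\|p\|$, and the maximum principle applies.
\end{proof}

\section{Curves with two Faber sides}

In this section $\Gamma$ is rectifiable and $\kappa=\kappa(\Omega_i)+\kappa(\Omega_e)$. Note that $\kappa\ge1$, because $T_{\Omega_e}1=-1$. Our goal is the following result.

\begin{theo}\label{two}
If both sides of a rectifiable Jordan curve $\Gamma$ are Faber domains, then $\Gamma$ is Ahlfors-regular. More precisely, there is an absolute constant $C$ such that
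$$
\length(\Gamma\cap D(x,r))\le e^{C\kappa}r,\qquad x\in\mathbb C,\ r>0.
$$
\end{theo}

We first introduce an analytic measure of the flatness of an arc. We then estimate it on subarcs of $\Gamma$ in logarithmic coordinates, and finally pass from flatness to length.

\subsection{Flatness of an arc}
Let $\sigma$ be a rectifiable Jordan arc, and let
$$
\psi(w)=cw+b_0+\sum_{n\ge1}b_nw^{-n},\qquad c>0,
$$
map $\{|w|>1\}$ conformally onto its complement. The map $\psi$ extends continuously to $\mathbb T$, where it runs through $\sigma$ once in each direction. We set
$$
e(\sigma)=\sup_q\Big|\frac1{2\pi i}\int_{\mathbb T}q\,d\overline{\psi}\Big|.
$$
Here $q$ ranges over the functions that are continuous on $\{|w|\ge1\}$, holomorphic on $\{|w|>1\}$, bounded by $1$, and $O(w^{-2})$ at infinity. The number $e(\sigma)$ is unchanged by translations and rotations of $\sigma$.

\begin{lem}\label{flat}
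If $\diam\sigma\le1$, then $\sigma$ lies within distance $Ce(\sigma)^{3/4}$ of a line, where $C$ is an absolute constant.
\end{lem}

\begin{proof}
Put $\varepsilon=e(\sigma)$. We may assume that $\varepsilon\le1$ and, after a rotation, that $b_1\ge0$. Recall the classical bounds $b_1\le c\le\diam\sigma$ and $|\psi-b_0|\le2c$ on $\mathbb T$; see \cite{Pom}. Integration by parts gives
$$
\frac1{2\pi i}\int_{\mathbb T}w\,d\overline\psi=-c,\qquad
\frac1{2\pi i}\int_{\mathbb T}w^{-n}\,d\overline\psi=n\bar b_n\quad(n\ge0).
$$
Thus $n|b_n|\le\varepsilon$ for $n\ge2$.

We also have $\int_{\mathbb T}\psi\,d\overline\psi=0$, since $\sigma$ is traversed in both directions. The function $q=\psi-cw-b_0-b_1/w$ is $O(w^{-2})$ and is bounded by $4c$, so
$$
c^2-b_1^2=\frac1{2\pi i}\int_{\mathbb T}q\,d\overline\psi\le4c\varepsilon .
$$
Hence $c-b_1\le4\varepsilon$. On the circle $|w|=1+t$ we now obtain
$$
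|\im(\psi(w)-b_0)|\le c(1+t)-\frac{b_1}{1+t}+\varepsilon\sum_{n\ge2}\frac{(1+t)^{-n}}{n}
\le4\varepsilon+2t+\varepsilon\log\Big(1+\frac1t\Big).
$$
The image of this circle encloses $\sigma$, so $\sigma$ lies in the same strip. It remains to take $t=\varepsilon$, or to let $t\to0$ if $\varepsilon=0$.
\end{proof}

\subsection{Logarithmic coordinates}
For $a\in\mathbb C$ and $k\in\mathbb Z$ define
$$
e_k(a)=\sup_\gamma e\big(\log(\gamma-a)\big).
$$
The supremum is taken over the subarcs $\gamma$ of $\Gamma$ that lie in some closed disk $\overline D(z_0,|z_0-a|/4)$ with $2^k\le|z_0-a|<2^{k+1}$, and is $0$ if there are none. The branch of the logarithm is irrelevant, and $\diam\log(\gamma-a)\le1$. By Lemma \ref{flat}, a small value of $e_k(a)$ forces all these subarcs to be close to logarithmic spirals about $a$, rays and circles included.

\begin{prop}\label{sum}
There is an absolute constant $C$ such that
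$$
\sum_{k\in\mathbb Z}e_k(a)\le C\kappa\qquad\text{for every }a\in\mathbb C .
$$
\end{prop}

\begin{proof}
Fix a subarc $\gamma\subset\overline D(z_0,r/4)$, where $r=|z_0-a|$, and a branch $L$ of $\log(z-a)$ in $D(z_0,r)$. Let $\psi$ be the conformal map associated with $\sigma=L(\gamma)$, and let $q$ be a test function in the definition of $e(\sigma)$. Then $g=q\circ\psi^{-1}\circ L$ is holomorphic and bounded by $1$ in $D(z_0,r)\setminus\gamma$. Set
$$
f(z)=
\begin{cases}
\displaystyle g(z)-\frac1{2\pi i}\int_{|\zeta-z_0|=3r/4}\frac{g(\zeta)\,d\zeta}{\zeta-z},& z\in D(z_0,3r/4)\setminus\gamma,\\[3mm]
\displaystyle-\frac1{2\pi i}\int_{|\zeta-z_0|=r/3}\frac{g(\zeta)\,d\zeta}{\zeta-z},&|z-z_0|>r/3 .
\end{cases}
$$
The two expressions agree where both are defined, by Cauchy's formula. So $f$ is holomorphic off $\gamma$ and $f(\infty)=0$. We have $|f|\le4$ for $|z-z_0|\le r/2$, hence everywhere by the maximum principle. Moreover,
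$$
f(a)=-\frac1{2\pi i}\oint g\,dL=-\frac1{2\pi i}\oint q(\psi^{-1}(u))\,du=0,
$$
because $q\circ\psi^{-1}$ is holomorphic off $\sigma$ and is $O(u^{-2})$ at infinity. Since $\gamma\subset\{3r/4\le|z-a|\le5r/4\}$, the Schwarz lemma at $a$ and at $\infty$ yields
\begin{equation}\label{decay}
|f(z)|\le6\min\Big(\frac{|z-a|}r,\frac r{|z-a|}\Big).
\end{equation}

The restrictions $f^i,f^e$ of $f$ to $\Omega_i,\Omega_e$ belong to $A(\Omega_i)$ and $A(\Omega_e)$. They coincide on $\Gamma\setminus\gamma$. The two domains approach $\gamma$ from opposite sides, so the corresponding boundary values of $\psi^{-1}\circ L$ describe two complementary arcs of $\mathbb T$. As $f-g$ is holomorphic across $\gamma$, it follows that
\begin{equation}\label{jump}
\int_\Gamma(f^i-f^e)\frac{d\bar z}{\bar z-\bar a}=\pm\int_{\mathbb T}q\,d\overline\psi .
\end{equation}

Now make this construction for finitely many distinct indices $k$, with arcs $\gamma_k$ as in the definition of $e_k(a)$ and test functions $q_k$. Multiply each $q_k$ by a unimodular constant so that the left side of \eqref{jump} is nonnegative. Let $h$ be the sum of the resulting functions $f_k$. By \eqref{decay}, $\|h\|$ is at most an absolute constant. Lemma \ref{conj}, applied to both sides of $\Gamma$, gives
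$$
\Big|\int_\Gamma(h^i-h^e)\frac{d\bar z}{\bar z-\bar b}\Big|\le C\kappa,\qquad b\notin\Gamma .
$$
The function $h^i-h^e$ is supported away from $a$, so we may let $b\to a$. By \eqref{jump} we obtain $\sum_k|\int_{\mathbb T}q_k\,d\overline{\psi}_k|\le C\kappa$. Taking suprema over the arcs and the test functions finishes the proof.
\end{proof}

We next compare the logarithmic coordinates about two different points. For $d>0$ put
$$
E(a,d)=\sum_{k:\ d/400<2^k\le d}e_k(a).
$$

\begin{lem}\label{poles}
Let $0<d\le\diam\Gamma$, and let $a,a',z\in\Gamma$ have mutual distances between $d/200$ and $d$. Then the distance from $z$ to the line through $a$ and $a'$ is at most
$$
Cd\,\big(E(a,d)+E(a',d)\big)^{1/2},
$$
where $C$ is an absolute constant.
\end{lem}

\begin{proof}
Put $\varepsilon=E(a,d)+E(a',d)$; we may assume that $\varepsilon$ is small. Let $\Delta=\overline D(z,d/800)$, and let $\gamma\subset\Delta$ be a subarc of $\Gamma$ joining $z$ to $\partial\Delta$. Then both $e(\log(\gamma-a))$ and $e(\log(\gamma-a'))$ are at most $\varepsilon$. We now rescale so that $d=1$.

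By Lemma \ref{flat} there are unimodular numbers $\tau,\tau_1$ such that $\log(\gamma-a')$ and $\log(\gamma-a)$ lie within $\eta=C\varepsilon^{3/4}$ of the lines $\log(z-a')+\mathbb R\tau$ and $\log(z-a)+\mathbb R\tau_1$, respectively. The first arc starts at $\log(z-a')$ and ends at a definite distance from that point. Changing the sign of $\tau$ if necessary, its projection on the first line therefore contains $\log(z-a')+[0,t_0]\tau$ for an absolute constant $t_0>0$. Consequently the points
$$
\zeta(t)=a'+(z-a')e^{t\tau},\qquad0\le t\le t_0,
$$
are within $C\eta$ of $\gamma$. After decreasing $t_0$, they also belong to $\Delta$. Hence
$$
g(t)=\im\Big(\bar\tau_1\log\frac{\zeta(t)-a}{z-a}\Big)
$$
satisfies $|g|\le C\eta$ and $|g^{(9)}|\le C$ on $[0,t_0]$. The Landau--Kolmogorov inequality on this interval,
$$
\|g^{(j)}\|\le C\big(\|g\|+\|g\|^{1-j/9}\|g^{(9)}\|^{j/9}\big),
$$
shows that $g'(0)$, $g''(0)$ and $g'''(0)$ are $O(\eta^{2/3})=O(\varepsilon^{1/2})$.

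Let $Q=(\zeta-a')/(\zeta-a)$. Then $(\log(\zeta-a))'=\tau Q$ and $Q'=\tau Q(1-Q)$. Thus, with
$$
X=\bar\tau_1\tau Q(0),\qquad Y=\tau(1-Q(0)),\qquad Z=\tau(1-2Q(0)),
$$
we have
$$
g'(0)=\im X,\qquad g''(0)=\im(XY),\qquad g'''(0)=\im(XYZ).
$$
The moduli of $X$ and $Y$ lie between $1/200$ and $200$, and $Z$ is bounded. Taking quotients, we find that $\im Y$, $\im Z$ and $\im(Z/Y)$ are $O(\varepsilon^{1/2})$. The lemma follows from the identity
$$
1-\frac ZY=\frac{Q(0)}{1-Q(0)}=\frac{z-a'}{a'-a}.\qedhere
$$
\end{proof}

\subsection{From flatness to length}
The subdivision used below comes from Jones's traveling salesman construction \cite{Jon}. Bishop and Jones \cite{BJ} showed that a pointwise bound on the sum of the squared flatness numbers gives an exponential bound on the length. We need a variant that tolerates exceptional points, since a curve with two Faber sides may have corners. We state it for trees, as it will serve again in Sect.~4.

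\begin{lem}\label{tree}
Consider a rooted tree in which every vertex $F$ has finitely many children $F'$. Let $d,\theta,v$ be nonnegative functions on the vertices such that:
\begin{itemize}
\item[(a)] $\sum_{F'}d(F')\le(1+\theta(F))d(F)$;
\item[(b)] the sum of $d(F')$ over the children with $v(F')<\theta(F)$ is at most $d(F)/2$;
\item[(c)] $v(F_1)+\dots+v(F_m)\le V$ along every path $F_0,F_1,\dots,F_m$ from the root.
\end{itemize}
Then the sum of $d$ over any generation is at most $e^{2V}d(F_0)$.
\end{lem}

\begin{proof}
Write $d=d(F)$ and $\theta=\theta(F)$, and let $S$ be the sum in (b). Since $\theta d\le2\theta(d-S)$,
$$
\sum_{F'}d(F')e^{-2v(F')}\le S+\frac{d-S+\theta d}{1+2\theta}\le d .
$$
By induction, the sum of $d(F_m)e^{-2(v(F_1)+\dots+v(F_m))}$ over the $m$-th generation is at most $d(F_0)$. Now use (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
Let $N=100$ and $F_0=\Gamma\cap\overline D(x,r)$; we may assume that $\diam F_0>0$. We build a tree of compact subsets of $F_0$, with $d(F)=\diam F$.

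Given a vertex $F$ of diameter $d$, choose orthonormal coordinates in which $(0,0)$ and $(d,0)$ belong to $F$. Let $\beta\in[0,1]$ be the least number such that $F\subset[0,d]\times[-\beta d,\beta d]$. The children of $F$ are its intersections with the rectangles
$$
\Big[\frac{jd}N,\frac{(j+1)d}N\Big]\times\Big[\frac{(2l-1)d}N,\frac{(2l+1)d}N\Big],\qquad0\le j<N,\ l\in\mathbb Z,
$$
those with fewer than two points being discarded. Each child has diameter at most $3d/N$.

If $\beta<1/N$, there are at most $N$ children, each of diameter at most $(1+2N^2\beta^2)d/N$. Otherwise there are at most $N(N+2)$ children, and their diameters add up to at most $4Nd$. In both cases (a) holds with $\theta(F)=4N^3\beta^2$.

We claim that there is an absolute constant $C_1$ such that
\begin{equation}\label{three}
\theta(F)\le C_1\max_{1\le j\le3}E(a_j,d)
\end{equation}
whenever $a_1,a_2,a_3\in F$ have mutual distances at least $d/N$. Let $E$ denote the maximum, and let $\ell$ be the line through $a_1$ and $a_2$. By Lemma \ref{poles}, $a_3$ is within $CdE^{1/2}$ of $\ell$. Any $z\in F$ is at distance at least $d/(2N)$ from two of the three points, say $a_j$ and $a_l$. By the same lemma, $z$ is within $CdE^{1/2}$ of a point $a_j+t(a_l-a_j)$ with $|t|\le N$. So all of $F$ lies within $h=C'dE^{1/2}$ of $\ell$. The convex hull of $F$ then has area at most $2hd$, and it contains a triangle of area $\beta d^2/2$. Thus $\beta\le4C'E^{1/2}$, which proves \eqref{three}.

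For a child $F'$ of $F$ put $v(F')=C_1\inf_{a\in F'}E(a,d)$. By \eqref{three}, the set of $a\in F$ with $C_1E(a,d)<\theta(F)$ is covered by two open disks of radius $d/N$. These disks meet at most $12$ of the rectangles. The children with $v(F')<\theta(F)$ therefore have total diameter at most $36d/N\le d/2$, and (b) holds.

Finally, consider a path $F_0,\dots,F_m$ and a point $a\in F_m$. The diameters decrease by a factor greater than $33$ at each step, so each $e_k(a)$ occurs in at most two of the sums $E(a,d(F_j))$. Proposition \ref{sum} then gives (c) with $V=C\kappa$.

Each generation covers $F_0$ except for finitely many points, and the mesh tends to $0$. By Lemma \ref{tree}, the one-dimensional Hausdorff measure of $F_0$ is at most $2re^{2V}$.
\end{proof}

\section{John domains and quasidisks}

The test functions of Proposition \ref{sum} live on both sides of $\Gamma$. In this section we show by a different argument that one side is enough if it is a John domain. Rectifiability is no longer assumed.

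\begin{theo}\label{john}
If a bounded Jordan domain is both a John domain and a Faber domain, then its boundary is rectifiable and Ahlfors-regular.
\end{theo}

We will use the following characterization \cite[Theorem 5.2]{Pom}: $G=\varphi(\mathbb D)$ is a John domain if and only if there are $A\ge1$ and $\delta>0$ such that
\begin{equation}\label{J}
|\varphi'(\rho\xi)|\le A|\varphi'(r\xi)|\Big(\frac{1-\rho}{1-r}\Big)^{\delta-1},\qquad\xi\in\mathbb T,\ 0\le r\le\rho<1 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{john}]
Let $N\ge16$ be an integer. For $k\ge1$, divide $\mathbb T$ into $N^k$ equal closed arcs of length $s_k=2\pi N^{-k}$, each division refining the previous one. For an arc $I$ of generation $k$ with midpoint $\xi_I$, put
$$
w_I=(1-s_k)\xi_I,\qquad d(I)=s_k|\varphi'(w_I)|,\qquad
R_I=\{\rho\xi:\ \xi\in I,\ s_{k+1}\le1-\rho\le s_k\}.
$$
By \eqref{J} and the Koebe distortion theorem, each child $J$ of $I$ satisfies $d(J)\le C_0AN^{-\delta}d(I)$ with $C_0$ absolute. We fix $N$ so large that
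\begin{equation}\label{quarter}
d(J)\le d(I)/4 .
\end{equation}
From now on constants may depend on $A$, $\delta$ and $\kappa(G)$. By the distortion theorem, $s_k|\varphi'|$ is comparable to $d(I)$ on $R_I$. Integrating \eqref{J} along radii, we also get
\begin{equation}\label{diam}
\diam\varphi(R_I\cup I)\le Cd(I).
\end{equation}

For $\xi\in\mathbb T$, let $\mu=\mu_{\varphi(\xi)}$ be the measure in \eqref{cauchy}, and define
$$
\alpha(w)=\frac{(w-\xi)\varphi'(w)}{\varphi(w)-\varphi(\xi)},\qquad
v_k(\xi)=\int_{\mathbb T}\frac{s_k|\zeta-\xi|}{(s_k+|\zeta-\xi|)^2}\,d|\mu|(\zeta).
$$
Since $st/(s+t)^2\le\min(s/t,t/s)$, summing two geometric series gives
\begin{equation}\label{vk}
\sum_{k\ge1}v_k(\xi)\le3\kappa(G).
\end{equation}
By \eqref{cauchy},
$$
\alpha'(w)=\int_{\mathbb T}\frac{\zeta-\xi}{(\zeta-w)^2}\,d\mu(\zeta),\qquad
\alpha''(w)=2\int_{\mathbb T}\frac{\zeta-\xi}{(\zeta-w)^3}\,d\mu(\zeta).
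$$

Let $I$ be of generation $k$, and take $\xi\in I$ and $w\in R_I$. Then $|w-\xi|\le2s_k$ and $|\zeta-w|\ge s_k/N$ for $\zeta\in\mathbb T$, whence $s_k+|\zeta-\xi|\le(1+3N)|\zeta-w|$. It follows that
$$
s_k|\alpha'(w)|+s_k^2|\alpha''(w)|\le Cv_k(\xi).
$$
In addition, $|\alpha(w)|\ge1/C$ by \eqref{diam}.

Put $P=\varphi''/\varphi'$. The logarithmic derivative of $\alpha$ gives
$$
(w-\xi)P=\alpha-1+(w-\xi)\frac{\alpha'}{\alpha}.
$$
We differentiate this identity and use the preceding bounds, together with $v_k(\xi)\le\kappa(G)$ for the quadratic term. The result is
\begin{equation}\label{H}
s_k|H_\xi|\le Cv_k(\xi)\quad\text{on }R_I,\qquad\text{where }H_\xi=P+(w-\xi)P' .
\end{equation}
Two such functions determine $P$, because
$$
(\xi'-\xi)P=(w-\xi)H_{\xi'}-(w-\xi')H_\xi .
$$
Suppose that $\xi$ and $\xi'$ belong to disjoint children of $I$. Then $|\xi-\xi'|\ge s_k/(2N)$, and \eqref{H} yields
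\begin{equation}\label{beta}
\beta(I):=s_k\max_{R_I}|P|\le C_1\max\big(v_k(\xi),v_k(\xi')\big).
\end{equation}

We now apply Lemma \ref{tree} to the descendants of a given arc. If $J$ is a child of $I$, then $w_I$ and $w_J$ are joined in $R_I$ by a path of length at most $2s_k$, so $d(J)\le e^{2\beta(I)}d(I)/N$. Since $(1-|w|^2)|P(w)|\le6$ for univalent functions, $\beta(I)\le6N$. Therefore (a) holds with $\theta(I)=C_2\beta(I)$.

Put $v(J)=C_1C_2\inf_{\xi\in J}v_k(\xi)$. By \eqref{beta}, any two children with $v(J)<\theta(I)$ intersect, so there are at most two of them. Thus (b) follows from \eqref{quarter}, and (c) follows from \eqref{vk}. Lemma \ref{tree} and \eqref{diam} now show that
$$
\length\varphi(I)\le Cd(I)
$$
for each of our arcs $I$. In particular $\Gamma$ is rectifiable.

It suffices to check regularity for disks $D(x,r)$ with $r<d(I)$ for all $I$ of the first generation. The maximal arcs $I$ with $d(I)\le r$ cover $\mathbb T$, and they satisfy $d(I)\ge r/C$ by the distortion theorem. If $\varphi(I)$ meets $D(x,r)$ for such an arc, then $\varphi(R_I)\subset D(x,Cr)$ by \eqref{diam}. The sets $\varphi(R_I)$ have disjoint interiors and areas at least $r^2/C$, so only a bounded number of arcs occur. Hence $\length(\Gamma\cap D(x,r))\le Cr$.
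\end{proof}

A bounded quasidisk is a John domain, and the Ahlfors-regular quasicircles are exactly the chord-arc curves \cite[Chapters 5 and 7]{Pom}. An inversion reduces the exterior side to the interior one. Combining Theorems \ref{two} and \ref{john} with David's theorem, we obtain the inclusions that answer Tumarkin's second question.

\begin{cor}\label{cor}
A quasicircle with at least one Faber side is a chord-arc curve. The Cauchy singular integral is bounded on $L^p(\Gamma)$, $1<p<\infty$, for every such curve and for every rectifiable curve with two Faber sides.
\end{cor}

\section{Curves with only one Faber side}

We come to Tumarkin's first question. The same construction will show that we can drop neither the second side in Theorem \ref{two} nor the John condition in Theorem \ref{john}.

\begin{theo}\label{one}
In each of the following cases there is a Jordan curve $\Gamma$ with the stated property whose interior is a Faber domain:
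\begin{itemize}
\item[(1)] $\Gamma$ is Ahlfors-regular and its exterior is not a Faber domain;
\item[(2)] $\Gamma$ is rectifiable but not Ahlfors-regular;
\item[(3)] $\Gamma$ is not rectifiable.
\end{itemize}
\end{theo}

Let $0<h_k\le1$ with $h_k\to0$, and put $\varepsilon_k=8^{-k-2}$. We attach to the square $R_0=(-1,1)\times(-2,0)$ the thin teeth
$$
R_k=(2^{-k},2^{-k}+\varepsilon_k)\times[0,h_k),\qquad k\ge1 .
$$
Then $G=\bigcup_{k\ge0}R_k$ is a Jordan domain, and we denote its boundary by $\Gamma$.

\begin{lem}\label{comb}
The domain $G$ is a Faber domain, whatever the heights $h_k$.
\end{lem}

\begin{proof}
Let $G_m=R_0\cup\dots\cup R_m$. Take $a\notin\overline G$ and $f\in A(G_m)$ with $\|f\|\le1$. Then
$$
\int_{\partial G_m}f\frac{d\bar z}{\bar z-\bar a}=\sum_{k=0}^mI_k,\qquad
I_k=\int_{\partial R_k}f\frac{d\bar z}{\bar z-\bar a}.
$$
Subtracting $\int_{\partial R_k}f\,dz/(z-a)=0$, we get $I_k=-2i\int_{\partial R_k}f\,d\arg(z-a)$. Since $R_k$ is convex, $|I_k|\le4\pi$.

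Put $\delta_k=2^{-k-3}$. For $1\le k<j$ we have $\dist(R_k,R_j)>2^{-k-2}>\delta_k+\delta_j$. Hence $\dist(a,R_k)\ge\delta_k$ for all $k\ge1$ with at most one exception.

For such a $k$ we compare $\bar z$ with the holomorphic function $S(z)=2^{1-k}-z$. On $\overline R_k$ we have $|\bar z-S|\le2\varepsilon_k\le\delta_k/2$, so $|S-\bar a|\ge\delta_k/2$. By Cauchy's theorem,
$$
I_k=\int_{\partial R_k}f\Big(\frac{d\bar z}{\bar z-\bar a}-\frac{dS}{S-\bar a}\Big).
$$
On the vertical sides $d\bar z=dS$, so they contribute at most $8\varepsilon_k/\delta_k^2$. The horizontal sides contribute at most $6\varepsilon_k/\delta_k$. Thus $|I_k|\le14\varepsilon_k/\delta_k^2=14\cdot2^{-k}$, and altogether $\sum_k|I_k|\le8\pi+14$.

By \eqref{F} and the residue theorem, this gives $|T_{G_m}p(a)|\le7\|p\|$ for every polynomial $p$. The domains $G_m$ increase to $G$, so their Riemann maps, normalized at the point $-i$, converge locally uniformly to that of $G$. Hence $|T_Gp(a)|\le7\|p\|$ for $a\notin\overline G$, and by continuity for $a\in\Gamma$.
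\end{proof}

\begin{proof}[Proof of Theorem \ref{one}]
For (1) take $h_k=2^{-k}$. The teeth with $2^{-k}\le8r$ have total perimeter at most $Cr$, and a disk of radius $r$ meets at most one of the other teeth. So $\Gamma$ is Ahlfors-regular.

Let $\gamma_0$ be the segment $[1,1+i/4]$. For every $k\ge1$ the segment $2^{-k}\gamma_0$ is a subarc of $\Gamma$ contained in $\overline D(2^{-k},2^{-k}/4)$, and its logarithm is a translate of $\log\gamma_0$. The arc $\log\gamma_0$ is not straight, since its tangent $i/(1+it)$ turns. Lemma \ref{flat} therefore gives
$$
e_{-k}(0)\ge e(\log\gamma_0)>0,\qquad k\ge1 .
$$
By Proposition \ref{sum}, the two sides of $\Gamma$ cannot both be Faber domains. The interior is one by Lemma \ref{comb}, so the exterior is not.

For (2) take $h_k=k^{-2}$. Then $\Gamma$ is rectifiable. For large $k$, the disk $D(0,2k^{-2})$ contains all teeth of index at least $k$, and their total height is at least $1/k$. So $\Gamma$ is not regular.

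For (3) take $h_k=1/k$.
\end{proof}

An inversion at a point of $G$ turns these examples into statements on the classical operator.

\begin{cor}
There are closed Jordan domains with boundary of infinite length whose classical Faber operator is bounded in the uniform norm. By Corollary \ref{cor}, none of them is bounded by a quasicircle.
\end{cor}

\end{document}
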